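\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Hom{\mathrm{Hom}}
\def\RHom{\mathbf{R}\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\Tor{\mathrm{Tor}}
\def\LT{\otimes^{\mathbf L}}
\def\h{\mathrm{H}}
\def\T{\mathrm{T}}
\def\rank{\mathrm{rank}\,}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\q{\mathfrak q}
\def\MM{\mathfrak M}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\QQ{\mathcal Q}
\def\RC{\mathcal R(C)}
\def\gc{\mathrm{G}_C}
\def\DR{\mathfrak D^b(R\textrm{-mod})}
\def\DS{\mathfrak D^b(S\textrm{-mod})}
\def\Rh{\widehat R}

\begin{document}

\title{Yoneda products and the duality associated to\\
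a semi-dualizing complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A semi-dualizing complex $C$ over a commutative noetherian local ring $(R,\m,k)$ gives a duality on the complexes of finite $\gc$-dimension, and this duality covers the whole bounded derived category once $\Ext_R(k,C)$ is finite-dimensional.
We prove that it is enough for $\Ext_R(k,C)$ to be a torsion module over $\Ext_R(k,k)$, or for the differential graded cotangent complex to satisfy biduality.
We also prove a bound on the Bass numbers of $C$ along an arbitrary local homomorphism, of which the residue field test is the case $R\to k$.
\end{abstract}

\section{Introduction}

Araya, Takahashi and Yoshino \cite[Theorem 4.4]{ATY} showed that a semi-dualizing complex $C$ yields a duality on the category $\RC$ of complexes of finite $\gc$-dimension.
Their main result over a commutative local ring $(R,\m,k)$ determines when such a duality is defined on all of $\DR$, and shows that it suffices to test the residue field; see \cite[Theorems 5.3 and 5.4]{ATY} and also Christensen \cite[\S 8]{Ch}.
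The test requires $\Ext_R^i(k,C)$ to vanish for large $i$.
Here we strengthen these two theorems in three ways, with no assumption on the characteristic.

Earlier extensions replace $k$ by modules coming from ring homomorphisms.
Nasseh and Sather-Wagstaff \cite{NS} use infinitely many iterates of a contracting endomorphism, and Majadas \cite{Ma} works with homomorphisms that vanish in Koszul homology.
For high iterates of the Frobenius map, $k$ splits off a Koszul complex, by Avramov, Iyengar and Miller \cite{AIM} and by Ballard, Iyengar, Lank, Mukhopadhyay and Pollitz \cite{BILMP}.
McCormick \cite{Mc} studies maps that vanish in Andr\'e--Quillen homology, and Ferraro \cite{Fe} detects Gorenstein rings by products in bounded cohomology.

In \S 2 we prove the lemma on which everything rests.
A minimal complex becomes trivial after tensoring with the Tate resolution of the residue field.
We show that finiteness properties of the trivializing matrix lift from the residue field to every artinian quotient by a power of the maximal ideal.

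In \S 3 we replace the vanishing of $\Ext$ by the vanishing of Yoneda products.
If each element of $\Ext_R(k,C)$ is annihilated by $\Ext^i_R(k,k)$ for large $i$, then $C$ has finite injective dimension (Theorem \ref{torsion}).
No finite generation of $\Ext_R(k,C)$ is assumed.

In \S 4 we make the test quantitative.
Let $\varphi\colon R\to(S,\n,\ell)$ be any local homomorphism, and let $\tau_i$ be the rank of $\Tor_i^R(k,\ell)\to\Tor_i^S(\ell,\ell)$.
If $\RHom_R(N,C)$ is bounded for one non-zero $N\in\DS$, then the Bass numbers of $C$ satisfy a coefficientwise inequality
$$
\sum_i\mu^i(C)t^i\ \preceq\ a(t)\Big(\sum_i\tau_it^i\Big)^{c}
$$
for some Laurent polynomial $a(t)$ and integer $c$ (Theorem \ref{growth}).
For $R\to k$ this is the residue field test.
For the identity map it gives the bound of \cite{Av1} on the exponential growth rate of Bass numbers.
The growth rate that it provides is sharp.

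In \S 5 we return to semi-dualizing complexes and prove the main result, Theorem \ref{main}.
Besides the two criteria above, it contains a third one, which asks only for biduality of a cotangent complex.
This is a Gorenstein counterpart of Avramov's characterization of complete intersections \cite{Av3}.

\section{Trivializations of minimal complexes}

{\em In this paper $(R,\m,k)$ and $(S,\n,\ell)$ are commutative noetherian local rings.
We write $\DR$ for the derived category of complexes whose total homology is finitely generated.
Lower and upper indices are related by $X_i=X^{-i}$.}

\medskip

Let $\varepsilon\colon A=A^S\to\ell$ be the acyclic closure, or Tate resolution, of $\ell$ over $S$.
It is a DG algebra with $A_0=S$ and a resolution of $\ell$ by finite free modules, and its differential satisfies $\partial A\subseteq\n A$; see \cite[Chapter 1]{GL} or \cite[\S 6.3]{Av2}.

A complex $(X,d)$ is called {\it minimal} if each $X_i$ is a finite free $S$-module, $X_i=0$ for $i\ll0$, and $dX\subseteq\n X$.
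Fix such a complex and a homogeneous basis $\{e_\alpha\}$ of it.
Let $\E$ be the graded ring of right $A$-linear endomorphisms of the graded module $X\otimes_SA$.
We call its homogeneous elements {\it operators} and identify them with matrices by
$$
f(e_\beta\otimes1)=\sum_\alpha e_\alpha\otimes f_{\alpha\beta}.
$$
Composition is then matrix multiplication.
The congruence $f\equiv f'\pmod{\n^r}$ means that all entries of $f-f'$ lie in $\n^rA$.

We regard $d$ as the operator $d\otimes1$, and we put $\partial(x\otimes a)=(-1)^{|x|}x\otimes\partial a$.
Thus $d+\partial$ is the differential of the complex $X\otimes_SA$.
For $f\in\E_0$ set
$$
f^\partial=\partial f-f\partial,\qquad
\Phi(f)=(d+\partial)f-f\partial=df+f^\partial.
$$
These are operators of degree $-1$, and $f^\partial$ has the entries $(-1)^{|e_\alpha|}\partial f_{\alpha\beta}$.
We have $\Phi(f)\equiv0\pmod\n$, and
\begin{equation}\label{leibniz}
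\Phi(hf)=\Phi(h)f+hf^\partial\qquad\text{for }h,f\in\E_0.
\end{equation}

\begin{defn}
A {\it trivialization} of $X$ is an invertible $g\in\E_0$ such that $\Phi(g)=0$ and $(1\otimes\varepsilon)g=1\otimes\varepsilon$.
\end{defn}

\begin{lemma}\label{exist}
A trivialization $g$ exists.
Every $h\in\E_0$ with $h\equiv g\pmod\n$ is invertible.
\end{lemma}

\begin{proof}
The map $1\otimes\varepsilon\colon X\otimes A\to X\otimes\ell$ is a surjective quasi-isomorphism onto a complex with zero differential.
Hence each $e_\beta\otimes1\in X\otimes\ell$ lifts to a cycle, which we take as $g(e_\beta\otimes1)$.
Then both equations hold.
Modulo $\n$, the entries of $g-1$ and of $h-1$ have positive degree.
So $g$ and $h$ are unipotent modulo $\n$ on each finite free module $(X\otimes A)_i$, and Nakayama's lemma shows that they are bijective.
\end{proof}

\begin{defn}\label{admissible}
A graded subring $\B\subseteq\E$ containing $1$ and $d$ is {\it admissible} if it has the following properties.
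\begin{itemize}
\item[(1)] If $f\in\B_0$, then $f^\partial\in\B$.
\item[(2)] Let $r\ge1$ and let $f\in\E_0$ with $f\equiv0\pmod\n$.
If $f^\partial$ is congruent modulo $\n^r$ to an element of $\B$, then there is $f_1\in\B_0$ with $f_1\equiv0\pmod\n$ and $f_1^\partial\equiv f^\partial\pmod{\n^r}$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lift}
Let $\B$ be admissible, and let $g$ be a trivialization such that $g$ and $g^{-1}$ are congruent modulo $\n$ to elements of $\B_0$.
Then for every $r\ge1$ there is $h\in\B_0$ with
$$
h\equiv g\pmod\n\qquad\text{and}\qquad\Phi(h)\equiv0\pmod{\n^r}.
$$
\end{lemma}

\begin{proof}
We use induction on $r$.
For $r=1$ the second condition is automatic.
Suppose that $h$ has been found for $r$, and choose $b\in\B_0$ with $b\equiv g^{-1}\pmod\n$.
By Lemma \ref{exist} we can write $g=h(1+f)$ with $f\equiv0\pmod\n$.
By \eqref{leibniz},
$$
0=\Phi(g)=\Phi(h)(1+f)+hf^\partial.
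$$
Since $\Phi(h)\equiv0\pmod{\n^r}$ and $h^{-1}\equiv b\pmod\n$, it follows that
\begin{equation}\label{step}
f^\partial=-h^{-1}\Phi(h)(1+f)\equiv-b\,\Phi(h)\pmod{\n^{r+1}}.
\end{equation}
The operator $b\,\Phi(h)$ belongs to $\B$.
Hence there is $f_1\in\B_0$ with $f_1\equiv0\pmod\n$ and $f_1^\partial\equiv f^\partial\pmod{\n^{r+1}}$.
Put $h_1=h(1+f_1)\in\B_0$.
Then $h_1\equiv g\pmod\n$, and
$$
\Phi(h_1)=\Phi(h_1)-\Phi(g)=\Phi(h)(f_1-f)+h(f_1^\partial-f^\partial)\equiv0\pmod{\n^{r+1}}.
$$
This completes the induction.
\end{proof}

An approximate trivialization is as good as an exact one for coefficients annihilated by $\n^r$.
We shall use coefficients of the following kind.

\begin{defn}
A {\it pointed complex of level $r$} is a complex $N'$ of $S/\n^r$-modules, together with a cycle $\nu\in N'_0$ and a chain map $\lambda\colon N'\to\ell$ such that $\lambda(\nu)=1$.
\end{defn}

\begin{lemma}\label{pointed}
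Let $K$ be the Koszul complex on a generating set of $\n$.
There is an integer $r$, depending only on $S$, such that for every non-zero $N\in\DS$ some shift of $K\otimes_SN$ is isomorphic in the derived category to a pointed complex of level $r$.
\end{lemma}

\begin{proof}
For large $r$ the subcomplex of $K$ with components $\n^{r-i}K_i$ is exact \cite[Chapter IV, A.3]{Se}.
Let $K'$ be the quotient by this subcomplex.
Let $F$ be the minimal free resolution of $N$, shifted to begin in degree $0$, and put $N'=K'\otimes_SF$.
Choose a basis element $e$ of $F_0$.
Take $\nu=1\otimes e$, and let $\lambda$ be the coefficient of $e$ modulo $\n$.
\end{proof}

\begin{prop}\label{detect}
Let $N'$ be a pointed complex of level $r$ with $\h_i(N'\otimes_SX)=0$ for $i>s$.
Let $h\in\E_0$ be congruent modulo $\n$ to a trivialization, and assume $\Phi(h)\equiv0\pmod{\n^r}$.
Then for every $m$ the kernel of the map
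$$
X_m\longrightarrow\bigoplus_{i\le s}X_i\otimes_S(A/\n^rA)_{m-i}
$$
induced by $x\mapsto h(x\otimes1)$ is contained in $\n X_m$.
\end{prop}

\begin{proof}
Let $x$ be in the kernel, and put $z=\nu\otimes h(x\otimes1)\in N'\otimes X\otimes A$.
Its boundary is $\nu\otimes\Phi(h)(x\otimes1)=0$.
By the choice of $x$, the cycle $z$ lies in the subcomplex $N'\otimes X\otimes A_{<m-s}$.
This subcomplex has a finite filtration with quotients $N'\otimes X\otimes A_j$ for $j<m-s$.
The homology of such a quotient in degree $m$ is $\h_{m-j}(N'\otimes X)\otimes A_j=0$.
Hence $z$ is a boundary.

The chain map $\lambda\otimes1\otimes\varepsilon$ sends $z$ to the class of $x$ in $X/\n X$, a complex with zero differential.
Therefore $x\in\n X_m$.
\end{proof}

\section{Torsion over the Yoneda algebra}

\begin{defn}
A graded left or right module over $\Ext_S(\ell,\ell)$ is {\it torsion} if each of its elements is annihilated by $\Ext_S^i(\ell,\ell)$ for all large $i$.
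The bound on $i$ may depend on the element.
Equivalently, every cyclic submodule is finite-dimensional.
\end{defn}

\begin{prop}\label{torsionX}
Let $X$ be a minimal complex such that $N'\otimes_SX$ has bounded homology for some pointed complex $N'$.
If $\Ext_S(X,\ell)$ is torsion, then $X_m=0$ for $m\gg0$.
\end{prop}

\begin{proof}
Let $\B$ be spanned by the operators with only finitely many non-zero entries in each row.
It is a subring that contains $1$ and $d$ and satisfies Definition \ref{admissible}(1).
For (2), suppose that $f^\partial\equiv f'\pmod{\n^r}$ with $f'\in\B_{-1}$.
We obtain $f_1$ by replacing $f_{\alpha\beta}$ by zero whenever $f'_{\alpha\beta}=0$.
Thus $\B$ is admissible.

Let $g$ be a trivialization, and denote reduction modulo $\n$ by a bar.
We claim that $\bar g$ and $\bar g^{-1}$ have finite rows.
Choose a homogeneous basis $\{a_j\}$ of $\bar A_{>0}$, and let $\{u_j\}$ be the dual basis of the positive part of $U=\Ext_S(\ell,\ell)$.
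Write
$$
\bar g^{-1}=1-\sum_jM_ja_j,
$$
where the $M_j$ are matrices over $\ell$.
We regard the elements of $\Ext_S(X,\ell)=\bigoplus_i\Hom_S(X_i,\ell)$ as row vectors.

Since $g^{-1}(d+\partial)=\partial g^{-1}$, the $\alpha$-th row of $g^{-1}$ is a chain map from $X$ to a shift of $A$ that lifts the cocycle $e_\alpha^*$.
Composing it with $u_j$ computes the Yoneda product $u_j\cdot e_\alpha^*$.
Hence $vM_j=\pm u_j\cdot v$ for every homogeneous row vector $v$.
In particular, all vectors $e_\alpha^*M_{j_1}\cdots M_{j_p}$ lie in the finite-dimensional space $Ue_\alpha^*$.
The $\alpha$-th rows of $\bar g^{-1}$ and of
$$
\bar g=\sum_{p\ge0}\Big(\sum_jM_ja_j\Big)^p
$$
are combinations of these vectors with coefficients in $\bar A$, the sums being finite in each entry.
This proves the claim.

Lifting zero entries to zero, we see that Lemma \ref{lift} applies.
Take $h\in\B_0$ for the level $r$ of $N'$, and take $s$ as in Proposition \ref{detect}.
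Only finitely many $e_\alpha$ have degree at most $s$, and the corresponding rows of $h$ are finite.
So the map in Proposition \ref{detect} is zero for $m\gg0$.
For these $m$ we get $X_m=\n X_m$, and hence $X_m=0$.
\end{proof}

To pass to Bass numbers, let $C\in\DR$ and put $\mu^i(C)=\dim_k\Ext_R^i(k,C)$.
Recall that $C$ has finite injective dimension exactly when $\mu^i(C)=0$ for $i\gg0$.

\begin{lemma}\label{matlis}
There is a minimal complex $X$ over the completion $\Rh$, with $\rank X_i=\mu^i(C)$, that has the following properties.
\begin{itemize}
\item[$(1)$] If $N'$ is a complex of $R/\m^r$-modules and $\RHom_R(N',C)$ is bounded, then $N'\otimes_{\Rh}X$ has bounded homology.
\item[$(2)$] If $\Ext_R(k,C)$ is torsion, then so is $\Ext_{\Rh}(X,k)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E$ be the injective hull of $k$, let $I$ be the minimal injective resolution of $C$, and let $J=\Gamma_\m I$.
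Then $J^i=E^{\mu^i(C)}$, and $\Hom_R(k,J)$ has zero differential.
Hence $X=\Hom_R(J,E)$ is minimal with the stated ranks, and $J\cong\Hom_{\Rh}(X,E)$.
Assertion (1) follows from
$$
\Hom_R(N',I)=\Hom_R(N',J)\cong\Hom_{\Rh}(N'\otimes_{\Rh}X,E).
$$
The Matlis duality functor fixes $k$ and reverses compositions.
It induces a bijection of $\Ext_{\Rh}(k,k)$ onto itself, and a bijection from $\Ext_{\Rh}(X,k)$ onto $\Ext_{\Rh}(k,J)=\Ext_R(k,C)$.
This gives (2).
\end{proof}

\begin{thm}\label{torsion}
Let $C\in\DR$.
\begin{itemize}
\item[$(1)$] $C$ has finite projective dimension if and only if $\Ext_R(C,k)$ is torsion over $\Ext_R(k,k)$.
\item[$(2)$] $C$ has finite injective dimension if and only if $\Ext_R(k,C)$ is torsion over $\Ext_R(k,k)$.
\end{itemize}
\end{thm}

\begin{proof}
A finite-dimensional graded module is torsion, which gives the ``only if'' parts.
For the converses, let $N'$ be the pointed complex given by Lemma \ref{pointed} for $N=S=R$.
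It is isomorphic to a Koszul complex, so $N'\LT_RC$ and $\RHom_R(N',C)$ are bounded.
Apply Proposition \ref{torsionX} to the minimal free resolution of $C$ for (1), and to the complex of Lemma \ref{matlis} for (2).
\end{proof}

\section{Bass numbers and local homomorphisms}

{\em In this section $\varphi\colon R\to S$ is a local homomorphism, not necessarily finite.}

\begin{defn}
Let $\tau_i$ be the rank over $\ell$ of the natural map $\Tor_i^R(k,\ell)\to\Tor_i^S(\ell,\ell)$.
We set $\T_\varphi(t)=\sum_{i\ge0}\tau_it^i$.
\end{defn}

This series has constant term $1$ and does not change under completion.
We write $\preceq$ for coefficientwise inequality.

\begin{thm}\label{growth}
Let $C\in\DR$, and suppose that $\RHom_R(N,C)$ is bounded for some non-zero $N\in\DS$.
Then
$$
\sum_i\mu^i(C)t^i\ \preceq\ a(t)\,\T_\varphi(t)^c,
$$
where $a(t)$ is a Laurent polynomial and the integer $c$ depends only on $S$.
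In particular,
$$
\limsup_i\mu^i(C)^{1/i}\le\limsup_i\tau_i^{1/i},
$$
and $C$ has finite injective dimension if $\T_\varphi(t)$ is a polynomial.
\end{thm}

For the proof we need a second admissible ring.
Call a graded $S$-submodule $W\subseteq A$ {\it $c$-small} if it has a generating set with $w_i$ elements of degree $i$, where
$$
\sum_iw_it^i\preceq a(t)\,\T_\varphi(t)^c
$$
for some Laurent polynomial $a(t)$ with non-negative coefficients.
An operator is $c$-small if all its entries lie in a single $c$-small submodule.

\begin{lemma}\label{small}
Let $X=S\otimes_RX'$ for a minimal complex $X'$ over $R$, and let $r\ge1$.
Then there are a trivialization $g$ of $X$, a $1$-small $b\in\E_0$ and a $(2^r-1)$-small $h\in\E_0$ such that
$$
b\equiv g^{-1}\ \text{and}\ h\equiv g\pmod\n,\qquad\Phi(h)\equiv0\pmod{\n^r}.
$$
\end{lemma}

\begin{proof}
A $c$-small operator is $(c+1)$-small, and sums of $c$-small operators are $c$-small.
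The product of a $c$-small and a $c'$-small operator is $(c+c')$-small.
The operators $1$ and $d$ are $0$-small, and if $f$ is $c$-small then so is $f^\partial$.
So the small operators span a subring $\B$ that satisfies Definition \ref{admissible}(1).

Let $f$ be as in Definition \ref{admissible}(2), and suppose that the entries of $f^\partial$ lie in $W+\n^rA$ with $W$ $c$-small.
The classes of the $\partial f_{\alpha\beta}$ generate a graded submodule of $A/\n^rA$ whose length in degree $i$ is at most $w_i\cdot\mathrm{length}(S/\n^r)$.
Thus at most that many of these classes are needed to generate it in degree $i$.
The corresponding entries $f_{\alpha\beta}$ generate a $c$-small submodule $W_1\subseteq\n A$.
For each $(\alpha,\beta)$, choose an element of $W_1$ that has the degree of $f_{\alpha\beta}$ and the same boundary modulo $\n^r$.
These elements form the required operator $f_1$.
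Hence $\B$ is admissible, and $f_1$ can be taken $c$-small.

The map $\varphi$ extends to a homomorphism of DG algebras $A^R\to A^S$ \cite[Chapter 1]{GL}.
Applying it to the entries of a trivialization of $X'$ and of its inverse, we obtain a trivialization $g$ of $X$ and its inverse.
Modulo $\n$, their entries lie in the image of $A^R\otimes_R\ell\to A^S\otimes_S\ell$, whose Hilbert series is $\T_\varphi(t)$.
So $g$ and $g^{-1}$ are congruent modulo $\n$ to $1$-small operators, and Lemma \ref{lift} applies.

In the proof of that lemma we may start with a $1$-small $h$.
If $h$ is $c$-small, then $f_1$ can be taken $(c+1)$-small by \eqref{step}, and $h_1$ is $(2c+1)$-small.
This gives the exponent $2^r-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Take $r$ and $N'$ from Lemma \ref{pointed}.
The complex $N'$ is obtained from $N$ by finitely many shifts and cones, so $\RHom_R(N',C)$ is bounded.
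Let $X$ be the base change to $\widehat S$ of the complex in Lemma \ref{matlis}.
Then $\rank X_m=\mu^m(C)$, and there is an integer $s$ with $\h_i(N'\otimes X)=0$ for $i>s$.

Apply Lemma \ref{small} to $\Rh\to\widehat S$, and let $W$ be a $(2^r-1)$-small submodule containing the entries of $h$.
The image of the map in Proposition \ref{detect} has $X_m/\n X_m$ as a quotient.
Comparing lengths, we get
$$
\mu^m(C)\le\mathrm{length}(S/\n^r)\sum_{i\le s}\mu^i(C)\,w_{m-i}
$$
for every $m$.
This is the asserted inequality, with $c=2^r-1$.
\end{proof}

\begin{ex}
The bound on the growth rate is attained by semi-dualizing modules.
Let $R_j=k[x_1,\dots,x_{e_j}]/(x_1,\dots,x_{e_j})^2$ with $2\le e_1<e_2$, and let $\varphi$ be the projection of $R=R_1\otimes_kR_2$ onto $R_1$.
The module $C=R_1\otimes_k\Hom_k(R_2,k)$ is semi-dualizing, and $\RHom_R(R_1,C)\cong R_1$.
For $i\ge1$ we have $\tau_i=e_1^i$ and $\mu^i(C)=(e_1^2-1)e_1^{i-1}$.
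Both sequences have growth rate $e_1$, while the Betti numbers of $k$ over $R$ have growth rate $e_2$.
\end{ex}

When $\T_\varphi(t)$ is a polynomial, one can say more.
We say that $N$ {\it builds $k$ over $R$} if $k$ lies in the thick subcategory generated by $N$ in the derived category of all $R$-modules.

\begin{thm}\label{build}
Consider the following conditions.
\begin{itemize}
\item[$(1)$] $\T_\varphi(t)$ is a polynomial.
\item[$(2)$] Every non-zero $N\in\DS$ builds $k$ over $R$.
\end{itemize}
Then $(1)$ implies $(2)$.
The converse holds if $[\ell:k]<\infty$ and the algebra $\Ext_S(\ell,\ell)$ is finitely generated.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$:
Take $r$ and $(N',\nu,\lambda)$ from Lemma \ref{pointed}, and apply Lemma \ref{small} to $X'=A^R$.
The operator $h'=\sum_{i<r}(1-bh)^ib$ is small, so by (1) its entries lie in $A_{\le w}$ for some $w$.
Modulo $\n^r$ we have $h'\equiv h^{-1}$, and hence $h'(d+\partial)\equiv\partial h'$.

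The row of $h'$ indexed by $1\in X_0$ is therefore a map $f\colon X\to A_{\le w}$ that commutes with the differentials modulo $\n^r$ and satisfies $\varepsilon f(1)=1$.
Thus $x\mapsto\nu\otimes f(1\otimes x)$ is an $R$-linear chain map $A^R\to N'\otimes_SA_{\le w}$.
Its composite with $\lambda\otimes\varepsilon$ represents the split inclusion $k\to\ell$.
So $k$ is a direct summand of $N'\otimes_SA_{\le w}$ in the derived category of $R$, and the latter complex is obtained from $N$ by finitely many shifts and cones.

$(2)\Rightarrow(1)$:
We use the following facts from \cite[\S 10.2]{Av2}.
The algebra $\Ext_S(\ell,\ell)$ is the enveloping algebra of a graded Lie algebra $\pi(S)$, whose elements are represented by $S$-linear derivations of $A$ that are chain maps.
The map $\Ext_S(\ell,\ell)\to\Ext_R(k,k)\otimes_k\ell$ is induced by a homomorphism $\pi(S)\to\pi(R)\otimes_k\ell$.
Its image has Hilbert series $\T_\varphi(t)$.

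Suppose that (1) fails.
If all even elements of $\pi(S)$ mapped to zero, that image would be a finitely generated exterior algebra, and so finite-dimensional.
Hence some $u\in\pi^{2j}(S)$ has non-zero image.
By the Poincar\'e--Birkhoff--Witt theorem, all powers of $u$ have non-zero image.
Represent $u$ by a derivation $\theta\colon A\to A[2j]$, and let $N$ be its cone.

For a minimal complex $F$ over $R$ of finite total rank, $V_F=\h(F\otimes_RA)\cong F\otimes_R\ell$ is a finite-dimensional $\ell[u]$-module on which $u$ is nilpotent.
Let $\gamma(V_F)$ be its number of Jordan blocks.
Then $\h(F\otimes_RN)$ has length $2[\ell:k]\gamma(V_F)$ over $R$.
The length of homology is subadditive on triangles and does not increase on passing to summands.
So (2) gives a constant $e$ such that
\begin{equation}\label{blocks}
\dim V_F=\rank F\le e\,\gamma(V_F)\qquad\text{for all such }F.
\end{equation}

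Fix $q>2e$ and let $F=A^R_{\le2jq}$.
Since $u^q$ is non-zero over $R$, it induces a non-zero map $\Tor^R_{2jq}(k,\ell)\to\Tor^R_0(k,\ell)$.
Hence $V_F=W\oplus V'$, where $W$ is cyclic of dimension greater than $q$.
As $\theta$ is a derivation, the product of $A$ gives $V_{F^{\otimes n}}\cong V_F^{\otimes n}$, with $u$ acting by the Leibniz rule.
This module has the form $V'^{\otimes n}\oplus(W\otimes V'')$.
If $w$ generates $W$, then $w\otimes V''$ generates $W\otimes V''$.
Therefore
$$
\frac{\gamma(V_{F^{\otimes n}})}{\dim V_{F^{\otimes n}}}
\le\Big(\frac{\dim V'}{\dim V_F}\Big)^n+\frac1q.
$$
For large $n$ this contradicts \eqref{blocks}.
\end{proof}

\begin{ex}
If $\T_\varphi(t)$ is a polynomial, then the same is true for every local homomorphism that factors through $\varphi$.
Here are three sources of such maps.
\begin{itemize}
\item[(1)] Any map to a regular local ring, such as $R\to k$.
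\item[(2)] Any map $\psi\colon R\to R'\widehat\otimes_kR''$ with $\psi(\m)\subseteq\m'\m''$, where $R$, $(R',\m')$ and $(R'',\m'')$ are complete local $k$-algebras with residue field $k$.
By the K\"unneth formula, the Yoneda algebra of the target is generated by the images of those of its quotients $R'$ and $R''$.
The maps from $R$ to both quotients factor through $k$, so $\T_\psi=1$.
For instance, the endomorphism $x_i\mapsto x_i^2$ of $k[[x_1,\dots,x_n]]/I$, with $I$ a monomial ideal, factors through the map $x_i\mapsto x_i\otimes x_i$.
\item[(3)] The Frobenius map, which annihilates the higher homotopy groups of every simplicial commutative $\mathbb F_p$-algebra \cite[\S 11]{BS}, and in particular those of $k\LT_Rk$.
\end{itemize}
\end{ex}

\section{The domain of the duality}

A complex $C\in\DR$ is {\it semi-dualizing} if the homothety $R\to\RHom_R(C,C)$ is an isomorphism.
It is {\it dualizing} if in addition it has finite injective dimension.
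The category $\RC$ consists of those $M\in\DR$ for which $\RHom_R(M,C)$ is bounded and the biduality morphism $M\to\RHom_R(\RHom_R(M,C),C)$ is an isomorphism.
For a dualizing complex, biduality holds for all complexes with finitely generated homology modules, bounded or not \cite[Proposition V.2.1]{Ha}.

Write $\Rh=Q/I$, where $(Q,\q)$ is a regular local ring and $I\subseteq\q^2$.
Let $\QQ=Q[Y]\to\Rh$ be a minimal model \cite[\S 7.2]{Av2}.
This is a quasi-isomorphism from a free strictly graded-commutative DG $Q$-algebra on variables of positive degree, finitely many in each degree, such that $\partial\QQ\subseteq\MM^2$ for $\MM=(\q,Y)$.

\begin{defn}
The {\it DG cotangent complex} is $L=\Omega_{\QQ/Q}\otimes_{\QQ}\Rh$.
\end{defn}

The complex $L$ is minimal, with basis $\{\mathrm dy\mid y\in Y\}$, and it lies in positive homological degrees.
If $k$ has characteristic zero, it is the usual cotangent complex of $Q\to\Rh$ \cite[\S 9]{Qu}.

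The next proof compares the Atiyah class with Yoneda products, an idea used by Briggs and Iyengar \cite{BI}.
For a complete intersection one has $L\cong\Rh^{\,c}[1]$, and the statement becomes the criterion $\Ext^2(B,B)=0$ of Auslander, Ding and Solberg \cite{ADS}.

\begin{prop}\label{atiyah}
Let $R$ be complete and let $B\in\DR$.
If $\Ext_R^1(B,B\LT_RL)=0$, then $B$ has finite projective dimension.
\end{prop}

\begin{proof}
Let $\widetilde P$ be a minimal semi-free resolution of $B$ over $\QQ$, with basis $\{e_\alpha\}$ and
$$
\partial e_\beta=\sum_\alpha e_\alpha c_{\alpha\beta},\qquad c_{\alpha\beta}\in\MM.
$$
Then $P=\widetilde P\otimes_\QQ R$ is the minimal free resolution of $B$ over $R$.
Define $\nabla\colon\widetilde P\to\widetilde P\otimes_\QQ\Omega_{\QQ/Q}$ by $\nabla(e_\alpha a)=e_\alpha\otimes\mathrm da$.
The map $\nabla\partial-\partial\nabla$ is $\QQ$-linear, and it induces a chain map
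$$
P\to(P\otimes_RL)[1],\qquad e_\beta\mapsto\sum_\alpha e_\alpha\otimes\mathrm dc_{\alpha\beta}.
$$
By hypothesis this map is null-homotopic.
Both complexes are minimal, so it is zero modulo $\m$.
This means that
\begin{equation}\label{nolinear}
c_{\alpha\beta}\in\q\QQ+\MM^2\qquad\text{for all }\alpha,\beta.
\end{equation}

For $y\in Y$, the quotient of $\QQ$ by $\q$, $\MM^2$ and the other variables is a DG module $k\oplus ky$.
As an extension of $k$ by $ky$, it defines an element $u_y$ of degree $|y|+1$ in $U=\Ext_\QQ(k,k)=\Ext_R(k,k)$.
For a minimal semi-free $\QQ$-module $F$, let $\theta_y$ be the endomorphism of $F/\MM F$ given by the coefficient of $y$ in the differential modulo $\q\QQ+\MM^2$.
Left multiplication by $u_y$ on $\Ext_\QQ(F,k)$ is the connecting map of the extension, so up to sign it is the transpose of $\theta_y$.
By \eqref{nolinear}, every $u_y$ annihilates $\Ext_R(B,k)$.

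We apply the same description to a resolution of $k$.
By \cite[Proposition 7.2.9]{Av2}, $k$ has a minimal semi-free resolution $\QQ\langle Z\rangle$ obtained by adjoining exterior and divided power variables.
Here $Z$ consists of a finite set $Z_1$ of variables of degree $1$ and, for each $y\in Y$, a variable $z_y$ of degree $|y|+1$ such that
$$
\partial z_y-y\in Q[Y_{<|y|}]\langle Z_{\le|y|}\rangle.
$$
Let $w\in k\langle Z\rangle$ be an element outside $k\langle Z_1\rangle$, and let $z_y$ be a variable of largest degree that occurs in $w$.
The differentials of the other variables in $w$ do not involve $y$.
Hence $\theta_y(w)$ is, up to sign, the divided power derivative of $w$ with respect to $z_y$, which is not zero.

So the common kernel of the $\theta_y$ vanishes in degrees $i>|Z_1|$.
Taking transposes, we get $U^i\subseteq\sum_yu_yU$ for these $i$.
Thus $\Ext_R(B,k)$ is torsion, and Theorem \ref{torsion}(1) applies.
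\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
For a semi-dualizing complex $C$ over $R$, with completion $\widehat C=\Rh\otimes_RC$, the following are equivalent.
\begin{itemize}
\item[$(1)$] $\RC=\DR$.
\item[$(2)$] $C$ is dualizing.
\item[$(3)$] $\Ext_R(k,C)$ is a torsion module over $\Ext_R(k,k)$.
\item[$(4)$] There are a local homomorphism $\varphi\colon R\to S$ for which $\T_\varphi(t)$ is a polynomial, and a non-zero $N\in\DS$, such that $\Ext_R^i(N,C)=0$ for $i\gg0$.
\item[$(5)$] The biduality morphism $L\to\RHom_{\Rh}(\RHom_{\Rh}(L,\widehat C),\widehat C)$ is an isomorphism.
\item[$(6)$] $\Ext^1_{\Rh}(\RHom_{\Rh}(L,\widehat C),\widehat C)=0$.
\end{itemize}
\end{thm}

\begin{proof}
The complex $\widehat C$ is semi-dualizing and has the same Bass numbers as $C$.
So it is dualizing if and only if $C$ is.

$(2)\Rightarrow(1)$ and $(2)\Rightarrow(5)$: These follow from biduality for dualizing complexes.

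$(1)\Rightarrow(3)$ and $(1)\Rightarrow(4)$: Since $k\in\RC$, the module $\Ext_R(k,C)$ is finite-dimensional.
For (4) take $S=N=k$.

$(3)\Rightarrow(2)$: This is Theorem \ref{torsion}(2).

$(4)\Rightarrow(2)$: This follows from Theorem \ref{growth}.

$(5)\Rightarrow(6)$: The module in (6) is then $\h^1(L)=0$.

$(6)\Rightarrow(2)$: We may assume that $R$ is complete.
Let $D$ be a dualizing complex, write $(-)^\dagger=\RHom_R(-,D)$, and put $B=C^\dagger$.
Then $C\cong B^\dagger$ and $\RHom_R(L,C)\cong(B\LT_RL)^\dagger$.
Hence
\begin{align*}
\RHom_R(\RHom_R(L,C),C)
&\cong\RHom_R((B\LT_RL)^\dagger,B^\dagger)\\
&\cong\RHom_R(B,(B\LT_RL)^{\dagger\dagger})\\
&\cong\RHom_R(B,B\LT_RL).
\end{align*}
By Proposition \ref{atiyah}, $B$ has finite projective dimension.
Therefore $C\cong B^\dagger$ has finite injective dimension.
\end{proof}

By \cite[Theorems 5.3 and 5.4]{ATY}, a semi-dualizing complex with $\RC=\DR$ exists exactly when $R$ is a quotient of a Gorenstein local ring, and it can be chosen to be a module exactly when $R$ is also Cohen-Macaulay.
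We thus obtain the following extension of those theorems.

\begin{cor}
Let $(*)$ be any one of the conditions $(3)$--$(6)$ of Theorem \ref{main}.
\begin{itemize}
\item[$(1)$] $R$ is a Cohen-Macaulay quotient of a Gorenstein local ring if and only if some semi-dualizing module satisfies $(*)$.
\item[$(2)$] $R$ is a quotient of a Gorenstein local ring if and only if some semi-dualizing complex satisfies $(*)$.
\item[$(3)$] $R$ is Gorenstein if and only if $C=R$ satisfies $(*)$.
\end{itemize}
\end{cor}

\begin{rem}
Two stronger statements are not settled here.
We do not know whether one can take $c=1$ in Theorem \ref{growth}.
Nor do we know whether a semi-dualizing complex $C$ must be dualizing as soon as $\Ext_R(k,C)$ contains one non-zero torsion element.
\end{rem}

\end{document}
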